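\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.25cm,right=2.25cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\syn}{\mathrm{syn}}
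\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\newcommand{\stacks}[1]{\cite[Tag~#1]{Sta}}

\title{\textbf{\large BEILINSON--LICHTENBAUM PHENOMENON FOR SEMISTABLE SCHEMES\\ OVER VALUATION RINGS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bouis and Kundu proved that the mod $p^k$ motivic cohomology of a smooth scheme over a valuation ring is, Nisnevich-locally, a truncation of its syntomic cohomology. We extend this theorem to strictly semistable schemes, and more generally to split polystable schemes, for every valuation ring and every prime number~$p$. For smooth schemes, we show that the comparison already holds Zariski-locally, which is the form originally conjectured by Beilinson and Lichtenbaum. Both results come from integral vanishing theorems. In place of a presentation lemma, the proofs use a reciprocity law on relative curves. This law also gives a Zariski-local Gersten injectivity theorem over an arbitrary base ring.
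\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

The Beilinson--Lichtenbaum conjecture predicts that motivic cohomology with finite coefficients is obtained from \'etale cohomology by truncating, Zariski-locally, in degrees at most the weight. It is a theorem for smooth schemes over a field \cite{Voe11,GL00} or over a Dedekind domain \cite{Gei04}. At a prime $p$ which is not invertible, the role of \'etale cohomology is played by the syntomic complexes $\Z/p^k(i)^{\syn}$ of Bhatt--Lurie \cite{BL22}.

Elmanto--Morrow \cite{EM23} and Bouis \cite{Bou24,Bou25} have defined motivic complexes $\Z(i)^{\mot}(X)$ for all quasi-compact quasi-separated (qcqs) schemes $X$. There is a comparison map
$$\big(L_{\Nis}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow\Z/p^k(i)^{\mot}(X)$$
in this generality, but it is not always an equivalence, because of the negative $K$-groups of singular henselian local rings. The main theorem of Bouis--Kundu \cite[Theorem~B]{BK25} states that it is an equivalence when $X$ is ind-smooth over a valuation ring. This article addresses two restrictions in their theorem: the smoothness of $X$, and the use of the Nisnevich topology.

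Most varieties over a valued field have no smooth proper model, and one works instead with models built from the equations $x_0\cdots x_n=\pi$. We call a scheme over a ring $P$ {\it split polystable} if it is, Nisnevich-locally, smooth over a finite product of $P$-schemes of the form
$$\Spec\big(P[x_0,\dots,x_n]/(x_0\cdots x_n-\pi)\big),\qquad \pi\in P.$$
The elements $\pi$ are arbitrary, and may vary with the factor. Smooth schemes, strictly semistable schemes, and their products and base changes are split polystable. Polystability was introduced by Berkovich \cite{Ber99}; see \cite{ALPT18} for the existence of polystable alterations over valuation rings such as $\OO_{\mathbb{C}_p}$.

\begin{theoremintro}[Semistable Beilinson--Lichtenbaum comparison; see Theorem~\ref{thm:polystable}]\label{intro:polystable}
Let $X$ be a split polystable scheme over a valuation ring, or an ind-smooth scheme over such a scheme. Then for every integer $i\geqslant0$, the complex $\Z(i)^{\mot}$ lives Nisnevich-locally on $X$ in degrees at most $i$. For every prime number $p$ and every integer $k\geqslant1$, there is a natural equivalence
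$$\Z/p^k(i)^{\mot}(X)\simeq\big(L_{\Nis}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X).$$
\end{theoremintro}

The theorem of Bouis--Kundu is the case of an empty product. We make no assumption on the rank or the characteristic of the valuation ring, and $p$ may be its residue characteristic. The schemes in Theorem~\ref{intro:polystable} are in general singular, even when the base is a discrete valuation ring.

The Nisnevich topology is necessary in Theorem~\ref{intro:polystable} (Remark~\ref{rem:sharp}). Our second result shows that it is not necessary for smooth schemes.

\begin{theoremintro}[Zariski-local Beilinson--Lichtenbaum comparison; see Theorem~\ref{thm:smooth}]\label{intro:smooth}
Let $X$ be an ind-smooth scheme over a valuation ring. Then for every integer $i\geqslant0$, the complex $\Z(i)^{\mot}$ lives Zariski-locally on $X$ in degrees at most $i$. For every prime number $p$ and every integer $k\geqslant1$, there is a natural equivalence
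$$\Z/p^k(i)^{\mot}(X)\simeq\big(L_{\Zar}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X).$$
\end{theoremintro}

Over a field or a discrete valuation ring, Theorem~\ref{intro:smooth} follows from \cite{Gei04} and the comparison with Bloch's cycle complexes \cite[Theorem~A]{BK25}. For a general valuation ring, the argument of \cite{BK25} goes through a presentation lemma which is only Nisnevich-local. We use instead the following result.

\begin{theoremintro}[Gersten's injectivity over a base; see Theorem~\ref{thm:gersten}]\label{intro:gersten}
Let $X$ be a smooth scheme over an arbitrary ring, $x\in X$ be a point, and $\eta$ be the generic point of the component of the fibre through $x$. Then the map
$$\HH^j_{\mot}(\OO_{X,x},\Z(i))\longrightarrow\HH^j_{\mot}(\OO_{X,\eta},\Z(i))$$
is injective for all integers $i\geqslant0$ and $j$.
\end{theoremintro}

Statements of this type go back to Gillet--Levine \cite{GL87}, for $K$-theory over a discrete valuation ring. The case of henselian local rings over a Pr\"ufer base is in \cite[Section~3]{BK25}. For related results on $\A^1$-invariant theories, see Druzhinin--Kolderup--{\O}stv{\ae}r \cite{DKO24}.

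Our main tool is a moving lemma for divisors on relative curves (Proposition~\ref{prop:moving}). It is modelled on the use of relative Picard groups by Suslin--Voevodsky \cite{SV96}, with a modulus condition in the spirit of \cite{KSY16} replacing $\A^1$-invariance. Three ideas in its proof and use are borrowed: the deformation by which Tang constructs Gysin maps \cite{Tan26}, the rescaling in Quillen's patching lemma \cite{Qui76}, and the semi-ampleness argument of Zariski and Fujita \cite{Fuj83} (see also \cite[Section~6.7]{BLR90}). On smooth curves, the moving lemma gives Theorem~\ref{intro:gersten}. On the nodal curve $uv=xy$, it allows us to replace the point $(x,y)$ by the point $(x^{1/N},x^{1-1/N}y)$. After finitely many such replacements, one coordinate of the equation $x_0\cdots x_n=\pi$ can be absorbed into a larger valuation ring, and Theorem~\ref{intro:polystable} follows by induction. This induction passes through non-noetherian valuation rings even when $X$ is noetherian.

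One would like the comparison for all log smooth schemes over a valuation ring. We do not prove this. For schemes which are only \'etale-locally polystable, we obtain it for all but finitely many primes (Corollary~\ref{cor:nonsplit}), and general toric singularities are not treated (Remark~\ref{rem:open}).

\subsection*{Notation.}

All schemes, including open subschemes and complements of supports, are qcqs. Complexes are graded cohomologically. A {\it Pr\"ufer ring} is a finite product of domains whose local rings are valuation rings. A morphism is {\it ind-smooth} if it is locally given by a filtered colimit of smooth algebras. A presheaf is {\it finitary} if it sends cofiltered limits with affine transition maps to colimits. The {\it Nisnevich-local rings} of $X$ are the henselisations of the local rings of \'etale $X$-schemes.

For a closed subset $Z\subseteq X$, we write
$$\HH^j_Z(X,i):=\HH^j\big(\fib(\Z(i)^{\mot}(X)\to\Z(i)^{\mot}(X\setminus Z))\big),\qquad \HH_Z(X):=\bigoplus_{i,j}\HH^j_Z(X,i).$$
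We omit $Z$ when $Z=X$. For an $X$-scheme $X'$, the group $\HH_Z(X')$ has supports in the preimage of $Z$. We identify $\HH_Z(X)$ with $\HH_Z(U)$ for every open neighbourhood $U$ of $Z$. Classes are assumed to be homogeneous, and pullbacks are often left implicit.

\section{Review of motivic cohomology, and excision}\label{sec:review}

In this section, we list the properties of motivic cohomology that we use, and deduce two excision lemmas from them.

\begin{theorem}[\cite{EM23,Bou24,Bou25,Bou26}]\label{thm:review}
The presheaves $\Z(i)^{\mot}$, $i\geqslant0$, form a multiplicative family of finitary Nisnevich sheaves with the following properties.
\begin{enumerate}
\item There is an equivalence $\Z(0)^{\mot}\simeq R\Gamma_{\cdh}(-,\Z)$, and a natural map $R\Gamma_{\Nis}(-,\Gm)[-1]\to\Z(1)^{\mot}$ \cite[Theorem~D]{Bou24}. On smooth schemes over a field, one recovers classical motivic cohomology \cite[Corollary~6.4]{EM23}.
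\item The $\HH(X)$-module $\HH(\PP^1_X)$ is free on $1$ and $c_1(\OO(1))$. Each $\Z(i)^{\mot}$ sends the blowup square of a regular closed immersion to a cartesian square \cite[Theorems~4.7 and~A]{Bou25}.
\item The complexes $\Z(i)^{\mot}(X)[2i]$ are the graded pieces of a filtration on non-connective $K$-theory $\KK(X)$. This filtration is complete if $X$ has finite valuative dimension. For every $X$, there is a natural equivalence $\KK(X)_{\Q}\simeq\bigoplus_i\Q(i)^{\mot}(X)[2i]$ \cite[Theorem~C]{Bou24}.
\item For every prime number $p$ and every $k\geqslant1$, there is a natural fibre sequence \cite[Theorem~5.10]{Bou24}
$$\Z/p^k(i)^{\mot}\longrightarrow\Z/p^k(i)^{\syn}\longrightarrow L_{\cdh}\tau^{>i}\Z/p^k(i)^{\syn}.$$
\item Let $R$ be a local ring. Then $\HH^j(R,i)$ is torsion for $i<j\leqslant2i$. If $i\geqslant1$ or if $R$ is henselian, then $\HH^{i+1}(R,i)=0$ \cite[Proposition~2.4 and Corollary~2.10]{Bou25}.
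\item If $V$ is a henselian valuation ring, then $\HH^j(V,i)=0$ for $j>i$ \cite[Theorem~5.1]{Bou26}.
\end{enumerate}
\end{theorem}

\begin{remark}[The comparison map]\label{rem:comparison}
By Theorem~\ref{thm:review}\,(4), the presheaves $\tau^{\leqslant i}\Z/p^k(i)^{\mot}$ and $\tau^{\leqslant i}\Z/p^k(i)^{\syn}$ agree. For $t\in\{\Zar,\Nis\}$, this defines the {\it Beilinson--Lichtenbaum comparison map}
$$\big(L_t\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow\Z/p^k(i)^{\mot}(X).$$
Its cofibre is given by the sheaf $L_t\tau^{>i}\Z/p^k(i)^{\mot}$. This sheaf is bounded below, so its vanishing can be checked on stalks. The comparison map is therefore an equivalence if $\Z/p^k(i)^{\mot}(R)$ is in degrees at most $i$ for every $t$-local ring $R$ of $X$. This holds in particular if $\HH^j(R,i)=0$ for all such $R$ and all $j>i$.
\end{remark}

\begin{remark}[Syntomic cohomology]\label{rem:syntomic}
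There is a fibre sequence \cite[Remark~8.4.4]{BL22}
$$R\Gamma_{\et}(-,j_!\mu_p^{\otimes i})\longrightarrow\F_p(i)^{\syn}\longrightarrow\F_p(i)^{\mathrm{BMS}},$$
where $j_!$ is the extension by zero from the locus where $p$ is invertible. On rings, the last functor is a finite iterated extension of shifts of the functors $\wedge^n\mathbb{L}_{-/\Z}/p$ (\cite[Corollary~5.31]{AMMN22} and \cite[Remark~5.5.8]{BL22}). The functors $R\Gamma_{\et}(-,j_!\mu_p^{\otimes i})$ and $\tau^{>i}\F_p(i)^{\syn}$ are {\it rigid}, that is, they send $A\to A/I$ to an equivalence for every henselian pair $(A,I)$ (\cite{Gab94} and \cite[Theorem~5.2]{AMMN22}; see the proof of \cite[Proposition~2.7]{Bou25}).

Write $\Phi(i):=L_{\cdh}\tau^{>i}\F_p(i)^{\syn}$. By \cite[Theorem~3.3.4]{EHIK21}, a finitary cdh sheaf satisfies Milnor excision if it does so for the squares $V=V/\p\times_{\kappa(\p)}V_\p$, where $V$ is a henselian valuation ring and $\p$ is a prime ideal. The four rings in such a square are henselian valuation rings, hence are local for the cdh topology. Rigidity thus implies that $\Phi(i)$ and $R\Gamma_{\et}(-,j_!\mu_p^{\otimes i})$ satisfy Milnor excision.
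\end{remark}

\begin{lemma}\label{lem:excision}
Let $A$ be a ring, $h\in A$ be an element, and $J\subseteq A$ be an ideal on which multiplication by $h$ is bijective. Then the map $\HH_{V(h)}(A)\to\HH_{V(h)}(A/J)$ is an isomorphism.
\end{lemma}

\begin{proof}
The rings $A$, $A/J$, $A[1/h]$, and $(A/J)[1/h]$ form a Milnor square. We must show that $\Z(i)^{\mot}$ sends it to a cartesian square, and we check this rationally and modulo each prime $p$.

The map $A\to A/J$ is an equivalence after derived reduction modulo $h$. It therefore identifies the categories of perfect complexes supported on $V(h)$: both are generated by the Koszul complex of $h$, with the same derived endomorphisms. So $K$-theory sends our square to a cartesian square, and Theorem~\ref{thm:review}\,(3) gives the rational statement.

Modulo $p$, Theorem~\ref{thm:review}\,(4) and Remark~\ref{rem:syntomic} reduce us to the functors $\wedge^n\mathbb{L}_{-/\Z}$. By base change, $h$ acts invertibly on $\mathbb{L}_{(A/J)/A}$. It also acts invertibly on the cone of $M\to M\otimes^{\mathbb{L}}_AA/J$, for every complex $M$. By the transitivity filtration, it acts invertibly on the cone of $\wedge^n\mathbb{L}_{A/\Z}\to\wedge^n\mathbb{L}_{(A/J)/\Z}$, which is the required statement.
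\end{proof}

\begin{lemma}\label{lem:subintegral}
Let $B$ be a henselian local ring. Let $B'$ be either a quotient of $B$ by a nilpotent ideal, or an extension $B[\zeta]\supseteq B$ such that $\zeta^r\in B$ for all large $r$. Then $B'$ is henselian local, and the map $\HH^j(B,i)\to\HH^j(B',i)$ is an isomorphism for all $j>i$.
\end{lemma}

\begin{proof}
In the second case, by adjoining the powers of $\zeta$ in decreasing order, we may assume that $\zeta^2,\zeta^3\in B$. Then $I:=\zeta^2B'$ is an ideal of both rings, and $B/I\to B'/I$ is an isomorphism modulo nilradicals. In both cases, $B'$ is thus henselian local with the same residue field as $B$. Moreover, Milnor excision and nil-invariance show that $\Phi(i)(B)\simeq\Phi(i)(B')$. Similarly, $\KK_n(B)\cong\KK_n(B')$ for $n<0$, by the Mayer--Vietoris sequence and the nil-invariance of non-positive $K$-groups \cite[Chapter~XII]{Bas68}.

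We check that $\tau^{>i}\Z(i)^{\mot}(B)\to\tau^{>i}\Z(i)^{\mot}(B')$ is an equivalence. Rationally, the cohomology groups involved are zero or natural summands of negative $K$-groups, by Theorem~\ref{thm:review}\,(3) and~(5). Modulo $p$, the vanishing of $\HH^{i+1}(B,i)$ and Theorem~\ref{thm:review}\,(4) give
$$\big(\tau^{>i}\Z(i)^{\mot}(B)\big)/p\simeq\tau^{>i}\F_p(i)^{\mot}(B)\simeq\fib\big(\tau^{>i}\F_p(i)^{\syn}(B)\to\Phi(i)(B)\big),$$
and likewise for $B'$. We conclude by the rigidity of $\tau^{>i}\F_p(i)^{\syn}$.
\end{proof}

\section{Reciprocity on relative curves}\label{sec:reciprocity}

In this section, we prove the moving lemma (Proposition~\ref{prop:moving}) on which our main theorems rest. We do not construct transfer maps. Cup products with divisor classes, together with Lemmas~\ref{lem:gysin} and~\ref{lem:trace}, take their place.

By Theorem~\ref{thm:review}\,(1), a unit $\phi$ on a scheme $X$ has a class $\{\phi\}\in\HH^1(X,1)$. A section $f$ of a line bundle $\mathcal{L}$ trivialises $\mathcal{L}$ away from $V(f)$, and so has a class $[f]\in\HH^2_{V(f)}(X,1)$ lifting $c_1(\mathcal{L})$. These classes commute with arbitrary pullbacks, and satisfy $[fg]=[f]+[g]$. If $f$ is a function, then $[f]$ is, up to a universal sign, the boundary of $\{f\}$. For an effective Cartier divisor $D$, we write $[D]$ for the class of the canonical section of $\OO(D)$.

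The next lemma is a weak form of the projection formula for Gysin maps. We give a direct proof, using the same deformation space as \cite{Tan26}.

\begin{lemma}\label{lem:gysin}
Let $Y$ be an effective Cartier divisor on a scheme $X$, let $U\subseteq X$ be an open subscheme, and let $Z\subseteq U$ be a closed subset such that $W:=Z\cap Y$ is closed in $X$. Let $\beta\in\HH_Z(U)$. If $\beta|_Y\in\HH_W(Y)$ maps to zero in $\HH(Y)$, then $\beta\cup[Y]\in\HH_W(X)$ maps to zero in $\HH_Y(X)$.

In particular, if $\beta\in\HH(X)$ restricts to zero on $Y$, then $\beta\cup[Y]=0$ in $\HH_Y(X)$.
\end{lemma}

\begin{proof}
We first note that $\HH_Y(\A^1\times X)\to\HH_Y(\Gm\times X)$ is injective. Indeed, a class in the kernel extends to a class on $\PP^1_X$ which vanishes on the other affine chart. By the projective bundle formula, this extension is a multiple of $c_1(\OO(1))$, so it vanishes on both charts.

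Let $\widetilde X$ be the blowup of $\A^1\times X$ along the regular closed immersion of $0\times Y$, with exceptional divisor $E$. The strict transforms $\widetilde Y\cong\A^1\times Y$ and $X_0\cong0\times X$ are disjoint effective Cartier divisors on $\widetilde X$. The class $\beta\cup[\widetilde Y]$ is supported on the closed subset $\A^1\times W\subseteq\widetilde Y$, so it defines a class $\delta\in\HH_Y(\widetilde X)$. The restriction of $\delta$ to $X_0$ is zero, because $X_0$ does not meet $\widetilde Y$. Its restriction to $E$ is zero by the hypothesis on $\beta$, because $E$ lies over $Y$.

The blowup formula, applied over $X$ and over $X\setminus Y$, gives an exact sequence
$$\HH_Y(\A^1\times X)\longrightarrow\HH_Y(\widetilde X)\oplus\HH(Y)\longrightarrow\HH(E).$$
Hence $\delta$ is the pullback of a class $\gamma\in\HH_Y(\A^1\times X)$. Over $\Gm$, this class agrees with the pullback of $\beta\cup[Y]\in\HH_Y(X)$. By the first paragraph, the same is true over $\A^1$. Restricting to $0\times X$, we find that $\beta\cup[Y]=\delta|_{X_0}=0$ in $\HH_Y(X)$.
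\end{proof}

\begin{lemma}\label{lem:trace}
Let $B$ be a local ring, and let $Y_r\subset\dots\subset Y_0=(\PP^1_B)^{r+1}$ be closed subschemes such that each $Y_a$ is an effective Cartier divisor on $Y_{a-1}$. Let $\Delta\subset Y_r$ be a section along which $Y_r$ is smooth of relative dimension one over $B$, and let $\alpha$ be a class on an open neighbourhood of $\Delta$ in $Y_r$. If $\alpha\cup[\Delta]$ maps to zero in $\HH(Y_r)$, then $\alpha|_\Delta=0$.
\end{lemma}

\begin{proof}
Put $\beta:=\alpha|_\Delta\in\HH(B)$. By Lemma~\ref{lem:gysin} applied to $\alpha-\beta$, we have $\alpha\cup[\Delta]=\beta\cup[\Delta]$. Since $\Delta$ is local, there are an affine open neighbourhood $U$ of $\Delta$ in $Y_0$ and functions $f_1,\dots,f_{r+1}$ on $U$ such that $Y_a\cap U=V(f_1,\dots,f_a)$ and $\Delta=V(f_1,\dots,f_{r+1})$. For $0\leqslant a\leqslant r$, put
$$\theta_a:=[f_{r+1}]\cup\dots\cup[f_{a+1}]\in\HH_\Delta(Y_a).$$
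By hypothesis, $\beta\cup\theta_r$ maps to zero in $\HH(Y_r)$. If $\beta\cup\theta_a$ maps to zero in $\HH(Y_a)$, then $\beta\cup\theta_{a-1}$ maps to zero in $\HH(Y_{a-1})$, by Lemma~\ref{lem:gysin} for the divisor $Y_a\subset Y_{a-1}$ and the support $V(f_{a+1},\dots,f_{r+1})\subseteq U\cap Y_{a-1}$. So $\beta\cup\theta_0=0$ in $\HH(Y_0)$.

The $\HH(B)$-module $\HH(Y_0)$ is free on the squarefree monomials in the $r+1$ hyperplane classes. The coefficient of the top monomial in $\theta_0$ lies in $\HH^0(B,0)=\Z$, and can be computed over the residue field of $B$. There, $\theta_0$ is the class in the Chow ring of a transverse intersection consisting of one rational point. This coefficient is therefore $\pm1$, and $\beta=0$.
\end{proof}

The following lemma provides the modulus condition.

\begin{lemma}\label{lem:modulus}
Let $h$ be a function on a scheme $U$, and $\beta\in\HH_{V(h)}(U)$. Then $\beta\cup\{1+h^M\}=0$ in $\HH_{V(h)}(U)$ for all large integers $M$.
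\end{lemma}

\begin{proof}
The product makes sense because $1+h^M$ is a unit near $V(h)$. In the same way, there is a class $\gamma:=\beta\cup\{1+hw\}\in\HH_{V(h)}(\A^1_U)$, where $w$ is the coordinate. It vanishes on the zero section. The limit of the tower $\cdots\to\A^1_U\to\A^1_U$ with transition maps $w\mapsto hw$ is
$$U':=\Spec_U\big(\OO_U\oplus w\,\OO_U[1/h][w]\big).$$
By Lemma~\ref{lem:excision} and Zariski descent, restriction to the zero section is an isomorphism $\HH_{V(h)}(U')\cong\HH_{V(h)}(U)$. So $\gamma$ vanishes on $U'$, and hence at a finite stage of the tower. This means that $\beta\cup\{1+h^Mw\}=0$ for all large $M$. It remains to set $w=1$.
\end{proof}

By a {\it relative curve}, we mean a flat finitely presented morphism whose fibres are Cohen--Macaulay of pure dimension one. On a relative curve, a locally principal closed subscheme with finite fibres is a relative effective Cartier divisor \stacks{062Y}.

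\begin{proposition}[Moving lemma]\label{prop:moving}
Let $B$ be a local ring, $\overline C$ be a proper finitely presented $B$-scheme, and $C\subseteq\overline C$ be an affine open subscheme which is a relative curve over $B$. Let $D\subset C$ be an effective Cartier divisor which is finite over $B$. Let $\alpha\in\HH(C)$ be a class which vanishes on every closed subscheme of $C$ that is finite over $B$ and disjoint from $D$. Then $\alpha\cup[D]\in\HH_D(\overline C)$ maps to zero in $\HH(\overline C)$.
\end{proposition}

Note that the boundary $\overline C\setminus C$ is not assumed to be finite over $B$.

\begin{proof}
Being finite over $B$, the divisor $D$ is closed in $\overline C$. It is semilocal, so $\OO(D)|_D$ is trivial. Let $\mathcal{I}\subseteq\OO_{\overline C}$ be an ideal of finite type with vanishing locus $\overline C\setminus C$.

We claim that, for all large $n$, there is a section $f\in\HH^0(\overline C,\mathcal{I}(nD))$ which vanishes nowhere on $D$. The data $(\overline C,D,\mathcal{I})$ and the trivialisation of $\OO(D)|_D$ descend to a finitely generated subring of $B$, so we may prove this over a noetherian base ring. Consider the exact sequences of coherent sheaves
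$$0\longrightarrow\mathcal{I}((n-1)D)\longrightarrow\mathcal{I}(nD)\longrightarrow\OO(nD)|_D\longrightarrow0.$$
As $D$ is affine, the maps $\HH^1(\overline C,\mathcal{I}((n-1)D))\to\HH^1(\overline C,\mathcal{I}(nD))$ are surjective. These modules are noetherian by properness, so the maps are bijective for large $n$. For such $n$, a generator of $\OO(nD)|_D$ lifts to a section of $\mathcal{I}(nD)$. This proves the claim.

Fix such $n$ and $f$, and let $d$ be the canonical section of $\OO(nD)$. The function $h:=f/d$ is defined on the neighbourhood $\overline C\setminus D$ of $V(f)$. Since $\overline C\setminus V(f)\subseteq C$, the class $\alpha$ has a boundary
$$\beta\in\HH_{V(f)}(\overline C)=\HH_{V(h)}(\overline C\setminus D).$$
For $M\geqslant1$, put $D':=V(d^M+f^M)\subset\overline C$. This subscheme is disjoint from $D$ and from $V(f)$. It is thus proper over $B$ and closed in the affine scheme $C$, so it is finite over $B$, and is an effective Cartier divisor. By hypothesis $\alpha|_{D'}=0$, so that $\alpha\cup[D']=0$ by Lemma~\ref{lem:gysin}.

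The function $1+h^M=(d^M+f^M)/d^M$ is a unit on the complement of $V(f)\sqcup D'\sqcup D$. Up to signs, the boundary of $\alpha\cup\{1+h^M\}$ is
$$\big(\beta\cup\{1+h^M\},\ \alpha\cup[D'],\ nM\,\alpha\cup[D]\big)\in\HH_{V(f)}(\overline C)\oplus\HH_{D'}(\overline C)\oplus\HH_D(\overline C),$$
and this boundary maps to zero in $\HH(\overline C)$. The first entry vanishes for all large $M$ by Lemma~\ref{lem:modulus}. Using two consecutive values of $M$, we see that $n$ kills the image of $\alpha\cup[D]$ in $\HH(\overline C)$. Using two consecutive values of $n$, we see that this image is zero.
\end{proof}

\section{Zariski-local Gersten's injectivity over a base}\label{sec:gersten}

In this section, we apply the moving lemma to smooth curves, and prove Theorems~\ref{intro:smooth} and~\ref{intro:gersten}.

\begin{theorem}\label{thm:gersten}
Let $A$ be a ring, $X$ be a smooth $A$-scheme, and $x\in X$ be a point with image $s\in\Spec(A)$. Let $\eta$ be the generic point of the component of $X_s$ containing $x$. Then the map $\HH(\OO_{X,x})\to\HH(\OO_{X,\eta})$ is injective.
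\end{theorem}

\begin{proof}
Put $R:=\OO_{X,x}$, with residue field $\kappa$. After shrinking $X$, we may assume that $X$ is affine of relative dimension $d$, and that a given element of the kernel comes from a class $\alpha\in\HH(X)$. By finitariness, $\alpha$ vanishes on $X[1/z]$ for some function $z$ with $z(\eta)\neq0$. If $d=0$, then $x=\eta$, so we assume that $d\geqslant1$.

Let $\Delta\subset X_R$ be the diagonal section, and let $\delta\in X_\kappa$ be its closed point. The image of $z$ in the regular local ring $\OO_{X_\kappa,\delta}$ is nonzero, because this ring is faithfully flat over $\OO_{X_s,x}$. There is a regular system of parameters $t_1,\dots,t_d$ of this ring such that $z\notin(t_2,\dots,t_d)$. Indeed, as in Weierstrass preparation, it suffices to start from any system and to replace $t_a$ by $t_a-t_1^{n_a}$ for $a\geqslant2$, with suitable exponents $n_a$. Lift the $t_a$ to local sections of the ideal of $\Delta$. Near $\delta$, they define an \'etale morphism to $\A^d_R$, so $C:=V(t_2,\dots,t_d)$ is \'etale over $\A^1_R=\Spec(R[t_1])$.

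Every open neighbourhood of $\delta$ in $C$ contains the local scheme $\Delta$. We may therefore shrink $C$ to arrange the following:
\begin{enumerate}
\item $\delta$ is the only zero of $z$ on the closed fibre $C_\kappa$;
\item $C$ is an affine open subscheme of $\Spec(R[t_1,w]/(G))$, with $G$ monic in $w$ \stacks{00UE}.
\end{enumerate}
Let $\overline C\subset(\PP^1_R)^2$ be the effective Cartier divisor defined by the bihomogenisation of $G$, and pull $\alpha$ back along $C\to X$.

Let $D'\subset C$ be a closed subscheme which is finite over $R$ and disjoint from $\Delta$. Its closed points lie in $C_\kappa\setminus\{\delta\}$, so $z$ is a unit on $D'$, and $\alpha|_{D'}=0$. By Proposition~\ref{prop:moving}, the class $\alpha\cup[\Delta]$ maps to zero in $\HH(\overline C)$. By Lemma~\ref{lem:trace}, we get $\alpha|_\Delta=0$, that is, $\alpha$ vanishes in $\HH(R)$.
\end{proof}

The ring $\OO_{X,\eta}$ need not be henselian, so we need the following complement to Theorem~\ref{thm:review}\,(6).

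\begin{lemma}\label{lem:valuation}
For every valuation ring $V$ and all integers $j>i\geqslant0$, we have $\HH^j(V,i)=0$.
\end{lemma}

\begin{proof}
By finitariness, we may assume that $V$ has finite rank, and we argue by induction on the rank. Fields are covered by Theorem~\ref{thm:review}\,(6). If $V$ is not a field, choose $a\in V$ such that $\sqrt{aV}$ is the maximal ideal. Then $V[1/a]$ and $V^h[1/a]$ are valuation rings of smaller rank. For $j>i$, Nisnevich descent, Theorem~\ref{thm:review}\,(6), and the induction hypothesis give an exact sequence
$$\HH^{j-1}(V^h,i)\oplus\HH^{j-1}(V[1/a],i)\longrightarrow\HH^{j-1}(V^h[1/a],i)\longrightarrow\HH^j(V,i)\longrightarrow0.$$
If $j\geqslant i+2$, the second term vanishes by induction. If $(i,j)=(0,1)$, the first map is a surjection $\Z^2\to\Z$. The case where $j=i+1$ and $i\geqslant1$ is Theorem~\ref{thm:review}\,(5).
\end{proof}

\begin{theorem}\label{thm:smooth}
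Let $X$ be an ind-smooth scheme over a Pr\"ufer ring. Then $\HH^j(\OO_{X,x},i)=0$ for all $x\in X$ and all $j>i\geqslant0$. Consequently, for every prime number $p$ and every $k\geqslant1$, the comparison map
$$\big(L_{\Zar}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow\Z/p^k(i)^{\mot}(X)$$
is an equivalence.
\end{theorem}

\begin{proof}
By finitariness and localisation, we may assume for the first claim that $X$ is smooth over a valuation ring $V$, and that $x$ lies over the maximal ideal $\m$ of $V$. The ring $\OO_{X,\eta}$ of Theorem~\ref{thm:gersten} is then a local ring of an \'etale algebra over the Gauss valuation ring $V[t_1,\dots,t_d]_{\m[t_1,\dots,t_d]}$. It is thus a valuation ring \stacks{0ASJ}. The first claim follows from Theorem~\ref{thm:gersten} and Lemma~\ref{lem:valuation}, and the second from Remark~\ref{rem:comparison}.
\end{proof}

\section{Proof of the Beilinson--Lichtenbaum phenomenon in the semistable case}\label{sec:semistable}

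In this section, we apply the moving lemma to nodal curves (Proposition~\ref{prop:roots}), and deduce Theorem~\ref{intro:polystable}.

We first fix the setting of the proposition. Let $B$ be a henselian local ring with residue field $\kappa$, and let $x,y$ be elements of its maximal ideal. Put
$$C_0:=\Spec\big(B[u,v]/(uv-xy)\big),$$
and let $o$ be the node of its closed fibre. Let $C\to C_0$ be an \'etale morphism, with a point $c\in C(\kappa)$ over $o$. For $N\geqslant1$, the ring $B_N:=B[z]/(z^N-x)$ is henselian local with residue field $\kappa$. So the point $(u,v)=(z,yz^{N-1})$ of $C_0(B_N)$ has a unique lift
$$\varphi_N\colon\Spec(B_N)\longrightarrow C$$
passing through $c$. In particular, $\varphi_1$ lifts the section $(x,y)$.

\begin{proposition}[Extraction of roots]\label{prop:roots}
Let $\alpha\in\HH(C)$ be a class which vanishes on $\OO^h_{C,c'}$ for every closed point $c'$ of $C_\kappa$ not lying over $o$. If $\varphi_N^*\alpha=0$ for some $N\geqslant1$, then $\varphi_1^*\alpha=0$.
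\end{proposition}

\begin{proof}
The images of $\varphi_1$ and $\varphi_N$ need not be Cartier divisors. We complete both to Cartier divisors by adding the section $(y,x)$, and then separate this extra section on a modification of $C$.

{\it Step 1: two principal divisors.} For $m\in\{1,N\}$, put
$$g_m:=u^m-yu^{m-1}-x+v.$$
Eliminating $v$ shows that the zero locus of $g_m$ in $C_0$ is the spectrum of $B[u]/((u^m-x)(u-y))$. This ring is finite over $B$, and henselian local with closed point $o$. Its preimage in $C$ is therefore the disjoint union of an isomorphic copy $D_m$, passing through $c$, and of a closed subscheme not containing $c$. Shrinking $C$ around $c$, we may assume that:
\begin{enumerate}
\item the zero locus of $g_m$ in $C$ is exactly $D_m$, for $m\in\{1,N\}$; in particular, $c$ is the only point over $o$;
\item $C$ is an affine open subscheme of $\Spec(B[u,v,w]/(uv-xy,G))$, with $G$ monic in $w$ \stacks{00UE}.
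\end{enumerate}
Write $u=u_1/u_0$, $v=v_1/v_0$, and $w=w_1/w_0$. Let $\overline C\subset(\PP^1_B)^3$ be defined by $u_1v_1=xy\,u_0v_0$ and by a trihomogenisation $\overline G$ of $G$. It contains $C$ as an open subscheme.

A closed subscheme of $C$ which is finite over $B$ and disjoint from $D_m$ is a disjoint union of henselian local schemes, with closed points in $C_\kappa\setminus\{c\}$. The class $\alpha$ vanishes on it by hypothesis. So Proposition~\ref{prop:moving} gives
\begin{equation}\label{eq:relation}
\alpha\cup[D_1]=\alpha\cup[D_N]=0\quad\text{in }\HH(\overline C).
\end{equation}

{\it Step 2: a modification.} Introduce homogeneous coordinates $[s:t]$ on another projective line, and let $\overline\Lambda\subset(\PP^1_B)^3$ be defined, in the coordinates $(u,v,[s:t])$, by
$$u_1s=x\,u_0t,\qquad v_1t=y\,v_0s.$$
Its closed fibre is a chain of three projective lines. So $\overline\Lambda$ is a relative curve, and its two equations form a regular sequence locally along $\overline\Lambda$. The first equation is nonzero on each fibre, so it defines an effective Cartier divisor on $(\PP^1_B)^3$. The open subscheme $\{st\neq0\}$ of $\overline\Lambda$ is isomorphic to $\Gm$ over $B$. The locus $\{u_0v_0=0\}$ is finite over $B$, so it is an effective Cartier divisor; we denote its complement by $\Lambda$.

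Let $\widetilde C\subset\overline\Lambda\times\PP^1$ be the zero locus of $\overline G$. The leading coefficient of $\overline G$ in $w$ is a monomial in $u_0$ and $v_0$, hence a nonzerodivisor on $\overline\Lambda$. So $\widetilde C$ is an effective Cartier divisor, and $\widetilde C\subset(\PP^1_B)^4$ is of the form required in Lemma~\ref{lem:trace}.

The equation $u_1v_1=xy\,u_0v_0$ holds on $\overline\Lambda$, as one checks on the charts $s\neq0$ and $t\neq0$. Forgetting $[s:t]$ thus defines a morphism $\widetilde C\to\overline C$. The preimage of $C$ is the relative curve $C':=C\times_{C_0}\Lambda$.

{\it Step 3: a factorisation.} On $\Lambda$, we have $us=xt$ and $vt=ys$, hence $(u-y)s=(x-v)t$. There is thus a section $\epsilon$ of $\OO(-1)$, equal to $(u-y)/t$ where $t\neq0$ and to $(x-v)/s$ where $s\neq0$. Let $\gamma_m$ be the section $u^{m-1}t-s$ of $\OO(1)$. On both charts, one computes that
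$$\gamma_m\,\epsilon=u^{m-1}(u-y)-(x-v)=g_m.$$
The zero loci of $\gamma_m$ and $\epsilon$ in $C'$ are closed in the preimage of $D_m$, hence in $\widetilde C$. Pulling \eqref{eq:relation} back to $\widetilde C$ gives $\alpha\cup[\gamma_m]=-\alpha\cup[\epsilon]$ for both values of $m$, and therefore
$$\alpha\cup[\gamma_1]=\alpha\cup[\gamma_N]\quad\text{in }\HH(\widetilde C).$$

The zero locus of $\gamma_m$ in $\Lambda$ lies in the chart $t=1$, where it is given by $s=u^{m-1}$, $u^m=x$, and $v=yu^{m-1}$. By condition~(1), the zero locus $\Gamma_m$ of $\gamma_m$ in $C'$ is then isomorphic to $\Spec(B_m)$, and maps to $C$ by $\varphi_m$. Being finite over $B$, it is an effective Cartier divisor.

If $\varphi_N^*\alpha=0$, then $\alpha\cup[\Gamma_N]=0$ by Lemma~\ref{lem:gysin}, so $\alpha\cup[\Gamma_1]=0$ in $\HH(\widetilde C)$. The section $\Gamma_1$ lies in the open subscheme $\{st\neq0\}$ of $C'$, which is smooth over $B$. So $\varphi_1^*\alpha=0$ by Lemma~\ref{lem:trace}.
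\end{proof}

\begin{definition}\label{def:polystable}
For a ring $P$, an element $\pi\in P$, and an integer $n\geqslant0$, put
$$P\langle n,\pi\rangle:=P[x_0,\dots,x_n]/(x_0\cdots x_n-\pi),$$
so that $P\langle0,\pi\rangle=P$. A {\it standard polystable} $P$-algebra is a finite tensor product $P\langle n_1,\pi_1\rangle\otimes_P\dots\otimes_PP\langle n_q,\pi_q\rangle$, and its {\it complexity} is $n_1+\dots+n_q$. A $P$-scheme is {\it split polystable} if it has a Nisnevich cover by schemes which are smooth over standard polystable $P$-algebras.
\end{definition}

The next lemma constructs the valuation ring into which we will absorb one coordinate.

\begin{lemma}\label{lem:W}
Let $V$ be a valuation ring with maximal ideal $\m$ and fraction field $F$, and let $\p\subset V$ be a prime ideal. Let $W_0\subseteq F[T^{\pm1}]$ be the $V$-subalgebra generated by the elements
\begin{equation}\label{eq:generators}
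T/a\quad(a\in V\setminus\p),\qquad c/T^m\quad(c\in\p,\ m\geqslant1).
\end{equation}
Let $\n\subseteq W_0$ be the ideal generated by $\m$ and by these elements. Then $W_0/\n=V/\m$, and $W:=(W_0)_\n$ is a valuation ring.
\end{lemma}

\begin{proof}
Since $\p V_\p=\p$, we have
$$W_0=\bigoplus_{m<0}\p\,T^m\ \oplus\ V\ \oplus\ \bigoplus_{m>0}V_\p\,T^m,$$
and $\n$ consists of the elements whose constant term is in $\m$. This proves the first claim.

For $\lambda\in F^\times$, either $\lambda\in V_\p$ or $\lambda^{-1}\in\p$. So for $m\neq0$, the monomial $\lambda T^m$ or its inverse belongs to $\n$. It follows that every nonzero Laurent polynomial is the product of one of its monomials and of an element of $1+\n$. Hence every element of $F(T)^\times$ is the product of a monomial and of a unit of $W$. As every monomial or its inverse belongs to $W_0$, the ring $W$ is a valuation ring.
\end{proof}

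\begin{theorem}[Beilinson--Lichtenbaum for split polystable schemes]\label{thm:polystable}
Let $X$ be ind-smooth over a split polystable scheme over a Pr\"ufer ring. Then $\HH^j(R,i)=0$ for every Nisnevich-local ring $R$ of $X$ and all $j>i\geqslant0$. Consequently, for every prime number $p$ and every $k\geqslant1$, the comparison map
$$\big(L_{\Nis}\tau^{\leqslant i}\Z/p^k(i)^{\syn}\big)(X)\longrightarrow\Z/p^k(i)^{\mot}(X)$$
is an equivalence.
\end{theorem}

\begin{proof}
The second claim follows from the first by Remark~\ref{rem:comparison}. By finitariness and localisation, we may assume that $R=\OO^h_{X,\xi}$, where $X$ is smooth over a standard polystable algebra over a valuation ring $V$. We argue by induction on the complexity, for all $V$, $X$, and $\xi$ simultaneously. The case of complexity zero follows from Theorem~\ref{thm:smooth}.

For the induction step, we localise $V$ so that $\xi$ lies over its maximal ideal $\m$, and we single out one factor $V\langle n,\pi\rangle$ with $n\geqslant1$. The algebra $V\langle n,\pi\rangle[1/x_r]$ is a Laurent polynomial algebra over $V\langle n-1,\pi\rangle$. So the induction hypothesis gives:
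\begin{itemize}
\item[$(\ast)$] $\HH^j(\OO^h_{X,\xi'},i)=0$ at every point $\xi'\in X$ where one of $x_0,\dots,x_n$ is invertible.
\end{itemize}
We may thus assume that all the $x_r$ vanish at $\xi$; in particular, $\pi\in\m$. Let $\alpha\in\HH^j(R,i)$. After replacing $X$ by an affine Nisnevich neighbourhood of $\xi$, we may assume that $\alpha$ is defined on $X$, and that there is an \'etale morphism
$$X\longrightarrow S:=\Spec(V\langle n,\pi\rangle)\times_VY,$$
where $Y$ is the product of the remaining factors and of an affine space.

{\it Step 1: the basic operation.} Call {\it test map} a morphism $\varphi\colon\Spec(B)\to X$ sending the closed point to $\xi$, where $B$ is a henselian local ring which is flat over $V$. Its {\it coordinates} are the images $b_0,\dots,b_n\in B$ of $x_0,\dots,x_n$. Given indices $r\neq r'$ and an integer $N\geqslant1$, put $B':=B[z]/(z^N-b_r)$. Replace the pair of coordinates
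$$(b_r,b_{r'})\quad\text{by}\quad(z,b_{r'}z^{N-1}),$$
and keep the other coordinates and the map to $Y$ unchanged. This defines a point of $S(B')$. It lifts uniquely to a test map $\varphi'\colon\Spec(B')\to X$ which agrees with $\varphi$ on the residue field. We call this the operation $(r,r',N)$.

We claim that $\varphi'^*\alpha=0$ implies $\varphi^*\alpha=0$. Indeed, replacing $(b_r,b_{r'})$ by $(u,v)$ defines a morphism from $C_0=\Spec(B[u,v]/(uv-b_rb_{r'}))$ to $S$. Put $C:=C_0\times_SX$, with the point $c$ determined by $\varphi$. At a point of the closed fibre of $C$ which does not lie over the node, $u$ or $v$ is invertible, so $\alpha$ vanishes on the henselisation at this point by $(\ast)$. The claim is then Proposition~\ref{prop:roots}.

{\it Step 2: square roots.} Starting from the canonical test map $\Spec(R)\to X$, apply successively the operations $(1,0,2),\dots,(n,0,2)$. We obtain a test map $\Spec(A_1)\to X$ whose coordinates satisfy $b_r^2=x_r$ for $r\geqslant1$, and $b_0=x_0b_1\cdots b_n$. In particular,
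\begin{equation}\label{eq:square}
b_0^2=x_0\pi\qquad\text{and}\qquad\pi=b_0b_1\cdots b_n.
\end{equation}
By Step~1, it suffices to prove that $\alpha$ vanishes on $A_1$.

If $\pi=0$, then $b_0^2=0$. By Lemma~\ref{lem:subintegral}, it suffices to prove that $\alpha$ vanishes on $A_1/b_0$. The spectrum of this henselian local ring maps to the closed subscheme $\{x_0=0\}$ of $X$, which is smooth over $Y$. We conclude by the induction hypothesis. From now on, we assume that $\pi\neq0$.

{\it Step 3: a larger valuation ring.} Let $W_0$, $\n$, and $W$ be as in Lemma~\ref{lem:W}, for the prime ideal $\p:=\sqrt{\pi V}$. Write $W_0$ as the filtered union of the subalgebras $W_\lambda$ generated by finitely many of the elements \eqref{eq:generators}, including $T$ and $\pi/T$. Let $X_\lambda$ be the base change of $X$ along
$$V\langle n,\pi\rangle\longrightarrow W_\lambda[x_1,\dots,x_n]/(x_1\cdots x_n-\pi/T),\qquad x_0\longmapsto T.$$
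The ideal of the target generated by $\m$, by the chosen generators of $W_\lambda$, and by $x_1,\dots,x_n$ has quotient $V/\m$. So there is a unique point $\xi_\lambda\in X_\lambda$ lying over both this ideal and $\xi$. Let $R_\lambda$ be the henselisation of $X_\lambda$ at $\xi_\lambda$.

The colimit of the rings $R_\lambda$ is a Nisnevich-local ring of $\Spec(W\langle n-1,\pi/T\rangle)\times_VY$. This scheme is smooth over a standard polystable $W$-algebra of smaller complexity. By the induction hypothesis and finitariness, $\alpha$ vanishes on some $R_\lambda$. We fix such an index $\lambda$.

{\it Step 4: a high root.} Choose an integer $e\geqslant1$, and then an integer $N$, such that $c^e\in\pi V$ and $N>em$ for each of the finitely many generators $c/T^m$ of $W_\lambda$. Apply the operation $(0,1,N)$ to $\Spec(A_1)\to X$. We obtain a test map from the spectrum of $A_2:=A_1[z]/(z^N-b_0)$, whose zeroth coordinate is $z$. By Step~1, it suffices to prove that $\alpha$ vanishes on $A_2$. By \eqref{eq:square}, we have
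$$z^{2N}\in\pi A_2\qquad\text{and}\qquad\pi\in z^NA_2.$$

As $A_2$ is flat over $V$, it embeds in $A_2\otimes_VF$, where $F$ is the fraction field of $V$. The element $z$ is invertible in $A_2\otimes_VF$, so there is a map $W_\lambda\to A_2\otimes_VF$ sending $T$ to $z$. All large powers of the images of the generators of $W_\lambda$ lie in $zA_2$. Indeed, for $a\notin\p$ we have $\pi/a^r\in V$ for all $r$, so that
$$(z/a)^r\in z^{r-2N}(\pi/a^r)A_2\subseteq zA_2\qquad\text{for }r>2N.$$
For a generator $c/T^m$, the inequality $N>em$ gives
$$(c/z^m)^r\in z^{N\lfloor r/e\rfloor-mr}A_2\subseteq zA_2\qquad\text{for }r\gg0.$$

Let $A_3\subseteq A_2\otimes_VF$ be the $A_2$-subalgebra generated by the image of $W_\lambda$. By Lemma~\ref{lem:subintegral}, applied once for each generator, $A_3$ is henselian local and $\HH^j(A_2,i)\cong\HH^j(A_3,i)$. The generators of $W_\lambda$ map to the maximal ideal of $A_3$. Moreover, the product of the last $n$ coordinates of our test map is $\pi/z$. The morphism $\Spec(A_3)\to X$ therefore lifts to $X_\lambda$, sending the closed point to $\xi_\lambda$, and so it factors through $\Spec(R_\lambda)$. Hence $\alpha$ vanishes on $A_3$, and thus on $A_2$.
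\end{proof}

We end this section with two consequences of Theorem~\ref{thm:polystable}. Recall that the lisse motivic complex $\Z(i)^{\mathrm{lisse}}$ is the left Kan extension, from smooth $\Z$-algebras, of the motivic complex defined by Bloch's cycle complex.

\begin{corollary}\label{cor:lisse}
Let $R$ be a Nisnevich-local ring of a split polystable scheme over a Pr\"ufer ring. Then $\Z(i)^{\mathrm{lisse}}(R)\simeq\Z(i)^{\mot}(R)$ for every $i\geqslant0$, and $\KK_n(R)=0$ for every $n<0$.
\end{corollary}

\begin{proof}
For every local ring, $\Z(i)^{\mathrm{lisse}}$ agrees with $\tau^{\leqslant i}\Z(i)^{\mot}$ \cite[Corollary~2.12]{Bou25}, so the first claim follows from Theorem~\ref{thm:polystable}. For the second claim, we may assume by a limit argument that the base is a valuation ring of finite rank. Then $R$ has finite valuative dimension, so the motivic filtration on $\KK(R)$ is complete. Its $i$-th graded piece is $i$-connective by Theorem~\ref{thm:polystable}, so $\KK(R)$ is connective.
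\end{proof}

\begin{corollary}\label{cor:nonsplit}
Let $X$ be a scheme over a Pr\"ufer ring, and let $X'\to X$ be an \'etale surjection from a split polystable scheme. Let $m$ be an upper bound for the degrees of its residue field extensions. Then the comparison map of Theorem~\ref{thm:polystable} is an equivalence on $X$ for every prime number $p>m$.
\end{corollary}

\begin{proof}
Let $R$ be a Nisnevich-local ring of $X$, and let $\alpha\in\HH^j(R,i)$ with $j>i$. There is a Nisnevich-local ring $R'$ of $X'$ which is finite \'etale over $R$, of some degree $d\leqslant m$. A primitive element embeds $\Spec(R')$ in $\PP^1_R$ as a divisor of degree $d$. By Theorem~\ref{thm:polystable}, the class $\alpha$ vanishes on this divisor, so Lemma~\ref{lem:gysin} gives $\alpha\cup c_1(\OO(d))=0$ in $\HH(\PP^1_R)$. Hence $d\alpha=0$. It follows that $\Z/p^k(i)^{\mot}(R)$ is in degrees at most $i$ for $p>m$, and we conclude by Remark~\ref{rem:comparison}.
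\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:polystable} is false for the Zariski topology. The nodal cubic $y^2=x^2(x+1)$ over $\Q$ is split polystable. Let $R$ be its local ring at the node. The normalisation of $R$ is a regular semilocal domain with two closed points, so cdh descent gives $\HH^1_{\cdh}(R,\Z/p^k)\cong\Z/p^k$. Thus $\Z/p^k(0)^{\mot}(R)$ is not in degrees at most zero.
\end{remark}

\begin{remark}\label{rem:open}
We leave three questions open. The first is whether Theorem~\ref{thm:polystable} holds Zariski-locally when the polystable charts exist Zariski-locally. The second is whether Corollary~\ref{cor:nonsplit} holds for all primes. The third is whether Theorem~\ref{thm:polystable} extends to all log smooth schemes over a valuation ring. Our proof uses the fibrations in split nodal curves obtained by fixing a product $x_rx_{r'}$, and a general toric singularity has no such toric fibration.
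\end{remark}

\end{document}
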